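\documentclass[twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\sR}{{}^{*}\!R}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
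\newcommand{\tG}{\tilde G}
\newcommand{\tL}{\tilde L}
\newcommand{\tX}{\tilde X}
\newcommand{\tV}{\tilde V}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}

\begin{document}

\title[Imprimitive Modules of Groups of Lie Type]{The Imprimitive Irreducible
Modules of the Finite Quasisimple Groups of Lie Type in Non-Defining
Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the imprimitive irreducible modules of the finite quasisimple groups
of Lie type in every non-defining characteristic, in terms of their
Harish-Chandra parameters, together with their parabolic block stabilizers. No
assumption is made on the centre of the algebraic group, on the field of
definition, or on the primes involved. The main step is to show that every
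cuspidal irreducible module of a Levi subgroup extends to its inertia group, so
that the Hecke algebras of modular Harish-Chandra theory are never twisted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Aschbacher's theorem \cite{Asch} divides the subgroups of a finite classical
group into eight geometric collections $C_1,\ldots,C_8$ and a class $S$, whose
members are normalizers of absolutely irreducible quasisimple groups. To decide
which members of $S$ are maximal, one has to know which of them lie in a group of
the collection $C_2$. This asks for the \emph{imprimitive} irreducible modules of
the quasisimple groups, i.e., those induced from a proper subgroup. Such a
subgroup is called a \emph{block stabilizer}.

In characteristic zero the answer is known. The alternating groups are treated by
Djokovi\'c and Malzan \cite{DM}, their covers by Nett and Noeske \cite{NN}, and
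the other groups by Hiss, Husen and Magaard \cite{HHM} and by Hiss and Magaard
\cite{HM}. The second of these two works deals with the groups of Lie type whose
algebraic group has a disconnected centre. In positive characteristic, Seitz
\cite{Seitz} has settled the defining characteristic, and \cite{HHM} covers the
sporadic groups and the exceptional groups of small rank. For the remaining groups
of Lie type, \cite{HHM} reduces the problem to Harish-Chandra induction and gives
sufficient conditions for imprimitivity. Klupsch \cite{Klu} has treated the
general linear and unitary groups and the unipotent modules of certain classical
groups, using a result of Schoennenbeck \cite{Sch} on Iwahori--Hecke algebras.

In this paper we give the classification for all types and all non-defining
characteristics. The covers of the alternating groups and the exceptional covers
of groups of Lie type are not considered here.

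Let $\bG$ be a simple, simply connected algebraic group in characteristic $p$,
let $F$ be a Frobenius map defining an $\mathbb{F}_q$-structure, and put
$G=\bG^F$. This leaves out the Suzuki and Ree groups, which are dealt with in
\cite{HHM}. All modules are over an algebraically closed field $k$ of
characteristic $\ell\ne p$. Unless stated otherwise, a Levi subgroup is an
$F$-stable Levi complement $\bL$ of an $F$-stable parabolic subgroup, or its group
$L$ of fixed points. We write $R_L^G$ and $\sR_L^G$ for Harish-Chandra induction
and restriction.

Whenever we speak of imprimitivity, we assume that $G$ is quasisimple and that
$G/Z(G)$ has neither an exceptional Schur multiplier nor a second defining
characteristic. For the finitely many excluded groups see \cite[Chapter~5]{HHM}.
By \cite[Chapters~6 and~7]{HHM} every maximal block stabilizer is then parabolic,
and a simple module induced from a parabolic subgroup is Harish-Chandra induced.
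Thus a simple module $V$ is imprimitive if and only if $V\cong R_L^GX$ for a
proper Levi subgroup $L$. Our statements on Harish-Chandra induction do not need
the assumption.

Before stating the results, let us fix the parameters of $V$. Its \emph{cuspidal
support} is a pair $(L_0,X_0)$, consisting of a Levi subgroup and a cuspidal
simple module, such that $V$ is a quotient of $R_{L_0}^GX_0$. It is unique up to
conjugacy, and the simple modules with this support form the \emph{series} of
$(L_0,X_0)$. Let $\fa$ be the real span of the cocharacters of the maximal split
torus of $Z(\bL_0)$. The group $W=N_G(\bL_0)/L_0$ acts faithfully on $\fa$. Let
$\Omega\le W$ be the stabilizer of $X_0$, and let $\Delta$ be the subgroup
generated by all reflections in $\Omega$. Then $\Omega=\Delta\rtimes C$, where $C$
is the stabilizer of a chamber of $\Delta$. The Levi subgroups $L\ge L_0$ are the
centralizers of the subspaces of $\fa$. We write $\fa_L$ for the largest subspace
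centralized by $L$, and $\Omega_L$ for its pointwise stabilizer in $\Omega$. The
series of $(L_0,X_0)$ is in bijection with the simple modules of the Hecke algebra
$\Hcal=\End_G(R_{L_0}^GX_0)^{\mathrm{op}}$.

Geck, Hiss and Malle \cite{GHM} have described $\Hcal$ up to a $2$-cocycle of
$\Omega$. Our first result removes this cocycle. For $\ell=0$ it is due to Lusztig
\cite{Lus} and Geck \cite{GeckHC}.

\begin{theorem}\label{thm:ext}
The module $X_0$ extends to its stabilizer in $N_G(\bL_0)$. Consequently
$\Hcal\cong\Hcal(\Delta)\rtimes C$, where $\Hcal(\Delta)$ is an Iwahori--Hecke
algebra of $\Delta$.
\end{theorem}

It follows (see Lemma~\ref{la:param}) that $V$ is labelled by a $C$-orbit of pairs
$(M,\zeta)$. Here $M$ is a simple $\Hcal(\Delta)$-module, and $\zeta$ is a simple
module of its stabilizer $C_M$. We put $W(V)=\Delta\rtimes C_M$.

\begin{theorem}\label{thm:main}
Let $V$ be a simple $kG$-module with parameters $(L_0,X_0,M,\zeta)$.
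\begin{itemize}
\item[(i)] Let $L\ge L_0$ be a Levi subgroup. We have $V\cong R_L^GX$ for some $X$
in the series of $(L_0,X_0)$ if and only if $\Delta\le\Omega_L$ and, for some
choice of $(M,\zeta)$ in its orbit, $\zeta$ is induced from $C_M\cap\Omega_L$.
\item[(ii)] Suppose that $G$ is not of type $D_n$ or ${}^2\!D_n$ with $n\ge4$.
Then $C$ is abelian, and $V$ is imprimitive if and only if $W(V)$ fixes a non-zero
vector of $\fa$. Up to conjugacy there is a unique pair $(L,X)$ with
$V\cong R_L^GX$ and $L$ minimal, and $L$ is the centralizer of the fixed space of
$W(V)$.
\end{itemize}
\end{theorem}

For the classical groups, those of type $D_n$ included, the answer can be given
without Hecke algebras. Let $\tG$ be $\GL_n(q)$, $\GU_n(q)$, $\Sp_{2n}(q)$ or the
even Clifford group $\GSpin_n^\varepsilon(q)$, according to the type of $G$. For
the orthogonal groups with $q$ even we take $\tG=G$. Let $\tV$ be a simple
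$k\tG$-module lying above $V$. Let $A$ be the group of linear characters $\lambda$
of $\tG/G$ with $\tV\otimes\lambda\cong\tV$. The cuspidal support of $\tV$ has the
form
\[
\tL_0=\GL_{a_1}(q^\delta)\times\cdots\times\GL_{a_t}(q^\delta)\times\tG_0,\qquad
\tX_0=\rho_1\otimes\cdots\otimes\rho_t\otimes Y .
\]
Here $\delta=2$ for the unitary groups and $\delta=1$ otherwise. The group $\tG_0$
is of the same kind as $\tG$, and is absent in the linear case. We call the
$\rho_i$ the \emph{blocks} of the support, and $a_i$ the \emph{size} of $\rho_i$.

We write $\rho^\vee$ for the dual of $\rho$, with two modifications. In the unitary
case the dual is twisted by the field automorphism of order two. For $\GSpin$ it is
multiplied by $\omega\circ\det$, where $\omega$ is the character by which the
scalars of the Clifford group act on $Y$. Finally, $A\rho$ denotes the set of the
modules $\rho\otimes\lambda$ with $\lambda\in A$.

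\begin{theorem}\label{thm:classical}
The imprimitive simple modules of the classical groups are the following.
\begin{itemize}
\item[(i)] For $\SL_n(q)$, the module $V$ is imprimitive if and only if
$\rho_j\notin A\rho_i$ for some $i$ and $j$.
\item[(ii)] For $\SU_n(q)$, $\Sp_{2n}(q)$ and $\Spin_{2n+1}(q)$, the module $V$ is
imprimitive if and only if $\rho_i^\vee\notin A\rho_i$ for some $i$.
\item[(iii)] For $\Spin_{2n}^\pm(q)$, the module $V$ is imprimitive if and only if
the condition in {\rm(ii)} holds, or $A=1$ and
$\tV\cong R_{\tL}^{\tG}(\rho\otimes X')$ with $\tL=\GL_a(q)\times\tG'$, where
\begin{itemize}
\item[(a)] $a$ is odd, $\rho\cong\rho^\vee$ is cuspidal, $X'$ is simple, and $\rho$
is not a block of the support of $X'$;
\item[(b)] $a=n$, or $X'$ is not invariant under the graph automorphism of $\tG'$
given by a reflection.
\end{itemize}
Every module $R_{\tL}^{\tG}(\rho\otimes X')$ satisfying {\rm(a)} and {\rm(b)} is
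simple.
\end{itemize}
\end{theorem}

For the exceptional groups we make Theorem~\ref{thm:main} explicit by determining
$\Omega$. Let $\bG\le\tilde\bG$ be a regular embedding, and let $\tX_0$ be a simple
$k\tL_0$-module above $X_0$. By \cite{BrM}, $\tX_0$ belongs to the union of blocks
$\Ecal_\ell(\tL_0,s)$ attached to an $\ell$-regular semisimple element $s$ of the
dual group. Let $W(s)$ be the stabilizer in $W$ of the class of $s$. It is the
relative Weyl group of $C_{\tilde\bL_0^*}(s)$ in $C_{\tilde\bG^*}(s)$, and these
groups are listed in \cite{How}.

\begin{theorem}\label{thm:exceptional}
Let $G$ be of exceptional type. Then the stabilizer of $\tX_0$ in $W$ is $W(s)$,
and $\Omega$ consists of those $w\in W$ which map $\tX_0$ to its product with a
linear character of $\tG/G$. In particular $\Omega=W(s)$, except that the index
$|\Omega:W(s)|$ may be $3$ for $E_6$ and ${}^2\!E_6$, and $2$ for $E_7$.
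\end{theorem}

Positive characteristic gives many modules without a counterpart in \cite{HM}. For
instance, suppose that $q$ has order $e$ modulo $\ell$, with $1<e<n$. Then every
unipotent module of $\SL_n(q)$ whose support has blocks of sizes $1$ and $e$ is
imprimitive. In Corollary~\ref{cor:aut} we also decide, in the situation of
Theorem~\ref{thm:main}(ii), when a group of automorphisms of $G$ preserves a system
of imprimitivity.

The paper is organized as follows. In Section~\ref{sec:red} we reduce the problem
to one on Hecke algebras, and compare $G$ with $\tG$. In Section~\ref{sec:ext} we
prove the extension theorem. We let $W$ act on $L_0$ by automorphisms preserving a
pinning. Then $X_0$ extends to the semidirect product, and what remains of the
obstruction is a sign cocycle which can be split explicitly.

In Section~\ref{sec:stab} we prove Theorem~\ref{thm:main}(i). The idea is that of
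\cite[Lemma~2.2]{NN}: a double coset whose representative acts trivially on the
relevant intersection produces a non-scalar endomorphism. The extension theorem
allows us to apply it to reflections. Sections~\ref{sec:class} and \ref{sec:exc}
treat the classical and the exceptional groups, and complete the proof of
Theorem~\ref{thm:main}(ii).

\section{Reductions}\label{sec:red}
The results of this section hold for any finite reductive group. For the following
facts see \cite{Hiss}, \cite{HL94} and \cite[Section~4.2]{GJ}.

The functors $R_L^G$ and $\sR_L^G$ are exact, transitive, adjoint to each other on
both sides, and independent of the parabolic subgroup $P$ used to define them. They
satisfy the Mackey formula, so that
\begin{equation}\label{eq:mackey}
\Hom_G(R_L^GX,R_L^GX')\cong\bigoplus_x
\Hom_{L\cap{}^xL}\bigl(\sR^L_{L\cap{}^xL}X,\ \sR^{{}^xL}_{L\cap{}^xL}{}^xX'\bigr),
\end{equation}
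where $x$ runs through suitable representatives of $P\backslash G/P$. The series of
$(L_0,X_0)$ consists of the simple quotients of $R_{L_0}^GX_0$, and also of its
simple submodules. The functor $\Fcal_G=\Hom_G(R_{L_0}^GX_0,-)$ maps this series
bijectively onto the simple $\Hcal$-modules. There are no non-zero homomorphisms
between modules induced from non-conjugate cuspidal pairs.

Let $X$ be a simple $kL$-module with support $(L_0,X_0)$. Then $X$ is the image of
an endomorphism of $R_{L_0}^LX_0$. By the Mackey formula, any Harish-Chandra
restriction of $R_{L_0}^LX_0$ is a direct sum of modules induced from $L$-conjugates
of $(L_0,X_0)$. This has two consequences.
\begin{itemize}
\item[(M1)] Let $L_0\le L_1\le L$. Then $\sR_{L_1}^LX$ has a non-zero direct summand
which is the image of an endomorphism of a direct sum of copies of
$R_{L_0}^{L_1}X_0$.
\item[(M2)] Let $X'$ be simple with support $(L_0,X_0')$. Then the summand for $x$
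in \eqref{eq:mackey} is zero, unless $PxP$ contains a representative of some
$w\in W$ with ${}^wX_0'\cong X_0$.
\end{itemize}

The functor $R_L^G$ embeds the Hecke algebra $\Hcal_L$ of $(L_0,X_0)$ in $L$ into
$\Hcal$. These algebras have dimensions $|\Omega_L|$ and $|\Omega|$. The next lemma
is in the spirit of \cite[Chapter~7]{HHM} and \cite{Klu}. We include a proof.

\begin{lemma}\label{la:hecke}
Let $X$ be a simple $kL$-module with support $(L_0,X_0)$. Then
$\Fcal_G(R_L^GX)\cong\Hcal\otimes_{\Hcal_L}\Fcal_L(X)$, and $R_L^GX$ is simple if
and only if this $\Hcal$-module is simple. In particular, if $\Omega=\Omega_L$, then
$R_L^G$ is a bijection between the two series of $(L_0,X_0)$.
\end{lemma}
\begin{proof}
Let $\Ccal_G$ be the category of subquotients of finite direct sums of copies of
$R_{L_0}^GX_0$. For $U\in\Ccal_G$ the module $\sR_{L_0}^GU$ is a direct sum of
conjugates of $X_0$. Hence $\Fcal_G$ is exact on $\Ccal_G$. The functor $R_L^G$ maps
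$\Ccal_L$ to $\Ccal_G$. If $U\in\Ccal_L$ and $\Fcal_L(U)=0$, then
$\Fcal_G(R_L^GU)=0$ by the Mackey formula.

A presentation $\Hcal_L^b\to\Hcal_L^a$ of $\Fcal_L(X)$ gives a map
$(R_{L_0}^LX_0)^b\to(R_{L_0}^LX_0)^a$. Its cokernel maps onto $X$, with a kernel
annihilated by $\Fcal_L$. Applying $R_L^G$ and then $\Fcal_G$ gives the isomorphism.

If $R_L^GX$ is simple, then so is its image under $\Fcal_G$. Conversely, if the image
is simple, then exactly one composition factor of $R_L^GX$, counted with
multiplicity, is not annihilated by $\Fcal_G$. But no simple submodule and no simple
quotient is annihilated, so $R_L^GX$ is simple.
\end{proof}

Now let $G\le\tG$ be finite reductive groups whose algebraic groups have the same
derived subgroup, and suppose that $\tG/G$ is cyclic. Let $\tL$ be a Levi subgroup of
$\tG$, and put $L=\tL\cap G$.

\begin{lemma}\label{la:clifford}
Let $\tX$ be a $k\tL$-module such that $\tV=R_{\tL}^{\tG}\tX$ is simple, and let $X$
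be a simple submodule of its restriction to $L$. Then $R_L^GX$ is simple if and only
if every linear character of $\tG/G$ which stabilizes $\tV$ also stabilizes $\tX$.
\end{lemma}
\begin{proof}
The restriction of $\tV$ to $G$ is semisimple and multiplicity free. It is the direct
sum of the modules $R_L^GX'$, where $X'$ runs through the $\tL$-conjugates of $X$.
Thus $R_L^GX$ is simple if and only if only the trivial double coset contributes to
\eqref{eq:mackey} for the pair $(\tX|_L,\tX|_L)$.

By Frobenius reciprocity, the summand for $x$ equals the corresponding summand for
$\tG$ and the pair $(\tX,\tX\otimes k[\tG/G])$. The composition factors of
$k[\tG/G]$ are the linear characters $\lambda$, and each of them is a submodule. So
this summand is non-zero if and only if the summand for $(\tX,\tX\otimes\lambda)$ is
non-zero for some $\lambda$. Finally, $\Hom_{\tG}(\tV,\tV\otimes\lambda)$ has
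dimension at most one. Hence a non-trivial double coset contributes to it exactly when
$\lambda$ stabilizes $\tV$ but not $\tX$.
\end{proof}

\section{Extensions of Cuspidal Modules}\label{sec:ext}
In this section we prove the first assertion of Theorem~\ref{thm:ext}. On the way we
compare the stabilizers of $X_0$ and $\tX_0$.

\subsection{The Pinned Action}
Fix an $F$-stable pinning of $\bG$. We may assume that $\bL_0$ is the standard Levi
subgroup of a proper set $J$ of simple roots. We identify $W$ with the group of
$F$-fixed elements of the Weyl group which stabilize $J$. Let $n_w\in G$ be the Tits
representative of $w\in W$. It preserves the pinning of $\bL_0$ (see
\cite[Section~9.3]{Spr}). By \cite[Lemma~2.1.A]{LS} we have
\begin{equation}\label{eq:tits}
n_wn_{w'}=t(w,w')\,n_{ww'},\qquad t(w,w')=\prod_\beta\beta^\vee(-1),
\end{equation}
where $\beta$ runs through the positive roots with $w^{-1}\beta<0$ and
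$(ww')^{-1}\beta>0$. The element $t(w,w')$ preserves the pinning of $\bL_0$, and so
lies in $Z(\bL_0)$. Therefore conjugation by the $n_w$ defines an action of $W$ on
$L_0$.

As $\bG$ is simply connected, the group $L'=[\bL_0,\bL_0]^F$ is a direct product
$L_{\mathrm{lin}}\times K$. Here $L_{\mathrm{lin}}$ is a product of groups
$\SL_a(q^d)$, and $K=\bK^F$ is trivial or is the only factor not of this form. By
inspection of the diagrams, $W$ can act non-trivially on $K$ only if $\bK$ has type
$E_6$ or $D_m$. The type $D_m$ includes $\SU_4(q)=\Spin_6^-(q)$.

Let $\bG\le\tilde\bG$ be a regular embedding, and let $\tX_0$ be a simple
$k\tL_0$-module above $X_0$. The group $\tL_0$ induces all diagonal automorphisms of
$L'$, and $\tX_0|_{L'}$ is multiplicity free by \cite[Theorem~B]{GeckB}. Let
$\Omega^+\ge\Omega$ be the stabilizer in $W$ of the set of constituents of
$\tX_0|_{L_0}$. Since $[n_w,\tL_0]\le L_0$, the action of $\Omega^+$ on this set
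commutes with the transitive action of $\tL_0$. Hence an element of $\Omega^+$ which
fixes one constituent fixes all of them.

We need the following theorem of Sp\"ath \cite[Theorem~A]{Sp}. For a simple, simply
connected group $\bK$, every orbit of the diagonal automorphisms on the ordinary
irreducible characters of $K$ has a member whose stabilizer in the automorphism group
is the product of its stabilizer in the group of inner-diagonal automorphisms and its
stabilizer in the group of field and graph automorphisms. We transfer a special case
to simple modules by an argument with Burnside marks, which goes back to Cabanes and
Sp\"ath \cite{CS}.

\begin{lemma}\label{la:spaeth}
Let $K$ be of type $D_m$ or ${}^2\!D_m$, let $\sigma$ be a graph automorphism of order
two preserving the pinning, and let $\ell\ne2$. Then every $\sigma$-stable orbit of
the diagonal automorphisms on the simple $kK$-modules has a $\sigma$-stable member.
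\end{lemma}
\begin{proof}
For $\ell=0$ this follows from Sp\"ath's theorem. For odd $\ell$, the characters in
the Lusztig series of the $\ell$-regular semisimple elements form a basic set by
\cite[Theorem~A]{GeckB}. This set is stable under the $2$-group $D$ generated by
$\sigma$ and the outer diagonal automorphisms. So the basic set and the set of simple
modules give isomorphic permutation modules for $D$ over $\mathbb{F}_2$.

The number of fixed points of a subgroup of $D$ is the dimension of the corresponding
Brauer quotient of the permutation module. Hence the two $D$-sets are isomorphic, and
the claim follows from the case of ordinary characters.
\end{proof}

\begin{lemma}\label{la:constituent}
Let $r$ be a prime and $S$ an $r$-subgroup of $\Omega^+$. Then $\tX_0|_{L'}$ has a
simple constituent which extends to $L'\rtimes S$, except possibly when $r=\ell=2$ and
$S$ acts non-trivially on a factor $\bK$ of type $D_m$.
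\end{lemma}
\begin{proof}
The constituents are the modules $\tau\otimes Y$, where $\tau$ and $Y$ run through
$S$-stable orbits of the diagonal automorphisms of $L_{\mathrm{lin}}$ and $K$.

A cuspidal simple module of a general linear group contains a non-degenerate linear
character of a Sylow $p$-subgroup exactly once (see \cite{James}). So exactly one of
the modules $\tau$ contains the non-degenerate character defined by the pinning, and
its eigenspace is a line. As $S$ fixes this character, it fixes $\tau$. If we
normalize the intertwining operators to act trivially on that line, we obtain an
extension of $\tau$ to $L_{\mathrm{lin}}\rtimes S$.

The group $S$ acts on $K$ through a cyclic group of order at most three. It therefore
suffices to find an $S$-stable $Y$. There is one if $S$ acts trivially, or if the
length of the orbit is prime to $r$. The latter covers type $E_6$ and the triality of
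$D_4$. The remaining case is Lemma~\ref{la:spaeth}.
\end{proof}

\begin{proposition}\label{prop:stab}
We have $\Omega=\Omega^+$. Thus $\Omega$ consists of those $w\in W$ for which
${}^w\tX_0\cong\tX_0\otimes\lambda$ for some linear character $\lambda$ of $\tG/G$.
\end{proposition}
\begin{proof}
Let $S$ be a Sylow $r$-subgroup of $\Omega^+$. Suppose that $S$ fixes a constituent of
$\tX_0$ on some $S$-stable normal subgroup of $\tL_0$ between $L'$ and $L_0$. By
multiplicity freeness, $S$ then fixes the constituent of $\tX_0|_{L_0}$ above it, and
hence fixes $X_0$. So by Lemma~\ref{la:constituent} we may assume that $r=\ell=2$, that
$q$ is odd, and that $S$ acts non-trivially on $\bK=\Spin_{2m}$. Put
$\bZ=Z(\bL_0)^\circ$. If $|Z(\bL_0):\bZ|$ is odd, then $\tX_0|_{L_0}$ has an odd number
of constituents, and $S$ fixes one of them. Otherwise $\bG$ has type $D_n$ or $E_7$.

We claim that $\bZ\cap\bK$ is the kernel of $\Spin_{2m}\to\SO_{2m}$. In type $D_n$, the
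non-trivial action on $K$ forces a block of odd size, and the scalars of that block
provide this kernel. In type $E_7$ we use Bourbaki's labelling. The centre of $\bL_0$ is
disconnected only if $J\supseteq\{2,5,7\}$, and $W$ centralizes a factor of type $D_6$.
Hence $J$ is $\{1,2,3,4,5,7\}$ or $\{2,3,4,5,7\}$. Then $\bZ$ is generated by the image
of the sixth fundamental coweight, respectively by the images of the sixth and the
first. In terms of simple coroots these are $(2,3,4,6,5,4,2)$ and $(2,2,3,4,3,2,1)$. In
both cases $\bZ\cap\bK=\langle\alpha_2^\vee(-1)\alpha_5^\vee(-1)\rangle$, as claimed.

Put $\bM=\bK\bZ$, so that $M/Z\cong\SO_{2m}^\pm(q)$. Choose a constituent
$\tau\otimes Y$ of $\tX_0$ on the central product $L_{\mathrm{lin}}M$, with $\tau$ as in
the proof of Lemma~\ref{la:constituent}. The character of $Z$ on $Y$ has odd order. It
extends uniquely to a linear character of $M/K$ of odd order, and this extension is
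invariant under $S$ and $\tL_0$. After twisting by its inverse we may regard $Y$ as a
module of $\SO_{2m}^\pm(q)$. An element $w\in S$ acts on this group as an element of the
full orthogonal group, and ${}^wY\cong{}^dY$ for some diagonal automorphism $d$.

Every class of $\SO_{2m}^\pm(q)$ is fixed by $w$ or by $d$. Indeed, if the class of $g$
is not stable under the full orthogonal group, then $g$ has no Jordan block of odd size
with eigenvalue $\pm1$. Its centralizer in the algebraic group is then connected. So its
class is the set of all rational points of its geometric class, and is fixed by $d$. It
follows that the Brauer characters of $Y$ and ${}^wY$ agree on every class. Thus $S$
fixes $\tau\otimes Y$, and we are done.
\end{proof}

\subsection{The Extension}
We can now split the cocycle \eqref{eq:tits} on $X_0$.

\begin{proposition}\label{prop:ext}
The module $X_0$ extends to its stabilizer in $N_G(\bL_0)$.
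\end{proposition}
\begin{proof}
The obstruction lies in $H^2(\Omega,k^\times)$, and this group has no $\ell$-torsion. It
suffices to show that the obstruction vanishes on a Sylow $r$-subgroup $S$ of $\Omega$
for each prime $r\ne\ell$. The stabilizer of $X_0$ is normalized by $\tL_0$, so we may
replace $X_0$ by an $\tL_0$-conjugate. Thus we may assume that $X_0$ lies above the
constituent $X'$ given by Lemma~\ref{la:constituent}.

As $X'$ has multiplicity one in $X_0$, each $w\in S$ has a unique intertwining operator
$\varphi_w$ on $X_0$ which extends the given action of $w$ on $X'$. By uniqueness
$\varphi_w\varphi_{w'}=\varphi_{ww'}$. Let $\omega$ be the central character of $X_0$. We
need scalars $c(w)\in k^\times$ with
\begin{equation}\label{eq:split}
c(w)\,c(w')=\omega(t(w,w'))\,c(ww'),
\end{equation}
for then $n_w\mapsto c(w)\varphi_w$ defines an extension.

Divide the roots outside $\bL_0$ into \emph{rays}, two roots lying in the same ray if
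their restrictions to $\fa$ are positive multiples of each other. A ray consists of
positive roots or of negative roots, and $W$ permutes the rays. For a ray $\varrho$ put
$\varrho^\vee=\sum_{\beta\in\varrho}\beta^\vee$. This is fixed by the Weyl group of
$\bL_0$, so it is a cocharacter of $Z(\bL_0)$, and $\varrho^\vee(-1)$ is fixed by $F$. The
sign $\varepsilon(\varrho)=\omega(\varrho^\vee(-1))$ is invariant under $\Omega$ and under
$\varrho\mapsto-\varrho$.

Fix square roots of $1$ and $-1$ in $k$, and put $g(\varrho)=\sqrt{\varepsilon(\varrho)}$.
Let $N(w)$ be the set of positive rays $\varrho$ with $w^{-1}\varrho<0$, and define
$c(w)=\prod_{\varrho\in N(w)}g(\varrho)$. The set $wN(w')$ consists of the rays in
$N(ww')\setminus N(w)$ and the negatives of those in $N(w)\setminus N(ww')$. Hence
\[
c(w)\,c(w')=c(ww')\prod_{\varrho\in N(w)\setminus N(ww')}\varepsilon(\varrho).
\]
By \eqref{eq:tits} this is \eqref{eq:split}.
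\end{proof}

\section{The Block Stabilizers}\label{sec:stab}
From now on we fix an extension $\hat X_0$ of $X_0$ as in Proposition~\ref{prop:ext}. We
begin by recalling the structure of $\Hcal$, which is due to Howlett and Lehrer
\cite{HL80} for $\ell=0$ and to Geck, Hiss and Malle \cite[Section~3]{GHM} in general.

The parabolic subgroups with Levi complement $L_0$ correspond to the chambers $a$ cut out
in $\fa$ by the roots. Let $I_a$ be the module induced from $X_0$ via the parabolic
subgroup of $a$. The standard intertwining operators $\Theta_{b,a}\colon I_a\to I_b$ are
isomorphisms by \cite{HL94}, and they are multiplicative along minimal galleries. If $a$
and $b$ are adjacent, then $\Theta_{a,b}\Theta_{b,a}$ is induced from the Levi subgroup
belonging to their common wall. It is therefore a scalar, unless that wall is the mirror of
a reflection in $\Omega$.

For $w\in\Omega$ with representative $n$, the map
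$\hat w\colon g\otimes x\mapsto gn^{-1}\otimes\hat X_0(n)x$ sends $I_a$ to $I_{wa}$. These
maps form an action of $\Omega$ which is compatible with the operators $\Theta_{b,a}$. For
fixed $a$, the elements $B_w=\Theta_{a,wa}\hat w$ with $w\in\Omega$ are a basis of
$\End_G(I_a)$.

The cocycle in the multiplication table of \cite{GHM} is the obstruction to extending $X_0$
(see also \cite[Section~4.2]{GJ}), so it is trivial here. Thus $\Hcal$ has a basis
$\{T_w\}$, consisting of scalar multiples of the $B_w$ suitably indexed, with the following
properties. The $T_w$ with $w\in\Delta$ are the standard basis of an Iwahori--Hecke algebra
$\Hcal(\Delta)$, and
\[
T_cT_w=T_{cw},\qquad T_wT_c=T_{wc}\qquad(c\in C,\ w\in\Omega).
\]
Note that we count the reflections with parameter $1$ as elements of $\Delta$. This
completes the proof of Theorem~\ref{thm:ext}.

If no mirror of $\Omega$ separates $a$ and $b$, then $\Theta_{b,a}$ matches the two bases
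$\{B_w\}$ up to scalars. This follows from the rules above by crossing one wall at a time.
Now suppose that $\Delta\le\Omega_L$. Then $\fa_L$ lies in all mirrors, so within the given
chamber of $\Delta$ we can choose $b$ with a generic point of $\fa_L$ in its closure. Hence
we may identify
\begin{equation}\label{eq:HL}
\Hcal_L=\Hcal(\Delta)\rtimes(C\cap\Omega_L)\le\Hcal .
\end{equation}

\begin{lemma}\label{la:param}
Every simple $\Hcal(\Delta)$-module $M$ has an extension $\hat M$ to
$\Hcal(\Delta)\rtimes C_M$. The simple $\Hcal$-modules are the modules induced from
$\hat M\otimes\zeta$, where $\zeta$ is a simple $kC_M$-module. They correspond bijectively
to the $C$-orbits of the pairs $(M,\zeta)$.
\end{lemma}
\begin{proof}
The algebra $\Hcal(\Delta)$ is the tensor product of the algebras of the irreducible
components of $\Delta$, and $C$ acts through automorphisms of the Coxeter diagram. The
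automorphism group of a connected diagram is a subgroup of the symmetric group of degree
three. All its Sylow subgroups are cyclic. So each tensor factor of $M$ extends to its
stabilizer in that group, and tensor induction extends $M$ to $C_M$. The rest is Clifford
theory.
\end{proof}

The next lemma is our substitute for \cite[Lemma~2.2]{NN}.

\begin{lemma}\label{la:reflection}
Let $X$ be a simple $kL$-module with support $(L_0,X_0)$. If $\Omega$ contains a reflection
$u\notin\Omega_L$, then $R_L^GX$ is reducible.
\end{lemma}
\begin{proof}
Let $\alpha\in\fa$ be a non-zero vector negated by $u$. Then $L_1=L\cap{}^uL$ is the
centralizer of $\fa_L+\mathbb{R}\alpha$, and it is normalized by $u$. The reflection $u$
acts trivially on the orthogonal complement of $\fa_{L_1}$. Hence it centralizes
$\Omega_{L_1}$, and it normalizes every parabolic subgroup of $L_1$ with Levi complement
$L_0$.

Let $n$ represent $u$. The map $\varphi\colon g\otimes x\mapsto ngn^{-1}\otimes\hat X_0(n)x$
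is an isomorphism between $R_{L_0}^{L_1}X_0$ and its conjugate under $u$. It commutes with
the operators $\Theta_{b,a}$ of $L_1$. Since $\hat X_0$ is a linear representation and
$uwu^{-1}=w$, it also commutes with $\hat w$ for all $w\in\Omega_{L_1}$. So $\varphi$
commutes with every endomorphism of $R_{L_0}^{L_1}X_0$.

By (M1), the module $\sR_{L_1}^LX$ has a direct summand $U\ne0$ which is the image of a
matrix of such endomorphisms. Then $\varphi$ induces an isomorphism $U\cong{}^uU$. Thus the
non-trivial double coset of $n$ contributes to \eqref{eq:mackey}, and $R_L^GX$ has a
non-scalar endomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{la:reflection} we may assume that $\Delta\le\Omega_L$. By \eqref{eq:HL} and
Clifford theory, the module $\Fcal_L(X)$ is induced from $\hat M\otimes\zeta_L$. Here $M$ is
a simple $\Hcal(\Delta)$-module and $\zeta_L$ is a simple module of $C_M\cap\Omega_L$, and
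all such pairs occur. Let $\zeta$ be the $kC_M$-module induced from $\zeta_L$. By
Lemma~\ref{la:hecke}, the module $\Fcal_G(R_L^GX)$ is induced from $\hat M\otimes\zeta$. So
$R_L^GX$ is simple if and only if $\zeta$ is simple, and then it has the parameters
$(M,\zeta)$.
\end{proof}

\section{The Classical Groups}\label{sec:class}
In this section we prove Theorem~\ref{thm:classical}, with $\tG$ as defined before its
statement. Then $\tG/G$ is cyclic. Let $\tOm$ be the stabilizer of $\tX_0$ in $W$. As $\tG$
is contained in the group of rational points of a regular embedding,
Proposition~\ref{prop:stab} holds for $\tG$ as well. In particular $\tOm$ is a normal subgroup
of $\Omega$ with cyclic quotient.

The space $\fa$ has one coordinate for each block. In the linear case it is taken modulo the
scalars. The group $W$ permutes blocks of equal size, and outside the linear case it also
changes the signs of coordinates. The sign change at the $i$th block replaces $\rho_i$ by
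$\rho_i^\vee$ (see \cite{Asg} for $\GSpin$). It fixes $Y$, except in types $D_n$ and
${}^2\!D_n$ when $a_i$ is odd. There it acts on $\tG_0$ as the graph automorphism. If $\tG_0$
has no natural module left to act on, the number of sign changes at blocks of odd size must be
even.

\subsection{Sufficiency}
Suppose that the condition of (i) or (ii) holds, and put $O=A\rho_i$. In the linear case let
$v\in\fa$ have coordinate $1$ at the blocks in $O$, and $0$ elsewhere. In the other cases $O$
is disjoint from $O^\vee$. We then give $v$ the coordinates $1$, $-1$ and $0$ at the blocks in
$O$, in $O^\vee$, and elsewhere. In either case $v\ne0$, so its centralizer $\tL$ is a proper
Levi subgroup.

Every $w\in W$ with ${}^w\tX_0\cong\tX_0\otimes\lambda$ for some $\lambda\in A$ fixes $v$.
Taking $\lambda=1$ and using Lemma~\ref{la:hecke}, we get $\tV\cong R_{\tL}^{\tG}\tX$ for a
simple module $\tX$. For $\lambda\in A$, the isomorphism $\tV\cong\tV\otimes\lambda$ must come
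from the trivial double coset in \eqref{eq:mackey}, by (M2). Hence
$\tX\cong\tX\otimes\lambda$, and $V$ is imprimitive by Lemma~\ref{la:clifford}.

Next let $\tX=\rho\otimes X'$ satisfy (a) and (b) of (iii). Consider the Mackey decomposition of
$\sR_{\tL}^{\tG}R_{\tL}^{\tG}\tX$. Applying $\sR_{\tL_0}^{\tL}$ shows that a summand can have
$\tX$ as a composition factor only if its double coset meets $\tOm$. By (a), the only
non-trivial such double coset is that of the sign change at $\rho$, which exists only for
$a<n$. Its summand is the tensor product of $\rho$ with the image of $X'$ under the graph
automorphism. By (b) this is not $\tX$. So $\tX$ occurs exactly once.

By adjointness, $\tX$ occurs in the restriction of every simple submodule and of every simple
quotient of $R_{\tL}^{\tG}\tX$. Hence this module is simple. If $A=1$, then $V$ is imprimitive
by Lemma~\ref{la:clifford}.

\subsection{Necessity}
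Let $V\cong R_L^GX$, where $L\ge L_0$ is a maximal Levi subgroup, and let $\tX$ lie above $X$. We
have $\tL=\GL_a(q^\delta)\times\tG'$ and $\tX=D\otimes X'$. In the linear case $\tG'$ is
$\GL_{n-a}(q)$. The conditions of the theorem do not change if $\tV$ is multiplied by a linear
character. So we may take $\tV=R_{\tL}^{\tG}\tX$ once we know that this module is simple.

By Lemma~\ref{la:reflection}, all reflections of $\tOm$ lie in $\Omega_L$. Therefore no block of
$D$ is isomorphic to a block of $X'$. Outside the linear case, moreover, no block of $D$ is dual
to another block of $D$ or to a block of $X'$. A block of $D$ can be self-dual only if $\bG$ has
type $D_n$ and the block has odd size.

Suppose first that we are in the linear case, or that $D$ has no self-dual block. Then
$\tOm\le\Omega_L$, and $R_{\tL}^{\tG}\tX$ is simple by Lemma~\ref{la:hecke}. By
Lemma~\ref{la:clifford} the group $A$ stabilizes $D$, and hence permutes its blocks. This gives
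the condition of (i) or (ii). It remains to consider type $D_n$ when $D$ has a self-dual block.

\begin{lemma}\label{la:typeD}
If $D$ has a self-dual block, then $\tX|_L$ is simple.
\end{lemma}
\begin{proof}
We may assume that $q$ is odd. Then $GZ(\tG)$ has index two in $\tG$. As there is a block of odd
size, we have $\tL_0=L_0Z(\tL_0)$, so $\tX_0|_{L_0}$ is simple. Suppose that $\tX|_L$ is
reducible. Then $\tX$ is induced from $LZ(\tG)$. If $\ell=2$, then $\sR_{\tL_0}^{\tL}\tX$
contains the module induced from the restriction of $\tX_0$ to $L_0Z(\tG)$. This is a non-split
self-extension of $\tX_0$, whereas $\sR_{\tL_0}^{\tL}\tX$ is semisimple. So $\ell\ne2$, and $\tX$
is stable under the linear character $\lambda$ of $\tG/G$ of order two.

Let $\rho$ be a self-dual block of $D$. Then $\rho\otimes\lambda$ is another one, and it is not
isomorphic to $\rho$, because the size is odd. Each of the two occurs just once among all blocks
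and their duals. Let $c\in\tOm$ be the sign change at these two blocks. Then $c\notin\Omega_L$.

By Proposition~\ref{prop:stab}, every element of $\Omega_L$ maps $\tX_0$ to $\tX_0$ or to
$\tX_0\otimes\lambda$. So it permutes the two blocks, and commutes with $c$. The only reflection
in $\Omega_L$ which could involve their coordinates is their transposition. If it were in
$\Omega$, its product with $c$ would be a reflection of $\Omega$ outside $\Omega_L$, contrary to
Lemma~\ref{la:reflection}. Thus $c$ fixes all roots of $\Delta$, and $c\in C$.

By \eqref{eq:HL}, the element $T_c$ centralizes $\Hcal_L$. Hence $1\otimes x\mapsto T_c\otimes x$
is a non-scalar endomorphism of $\Hcal\otimes_{\Hcal_L}\Fcal_L(X)$. This contradicts
Lemma~\ref{la:hecke}.
\end{proof}

So $R_{\tL}^{\tG}\tX$ restricts to $V$, and is therefore simple. Again $A$ permutes the blocks of
$D$. If one of them is not self-dual, then the condition of (ii) holds. Otherwise the blocks
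$\rho_1,\ldots,\rho_j$ of $D$ are self-dual, of odd size, and pairwise non-isomorphic. By
Lemma~\ref{la:hecke}, $D$ is Harish-Chandra induced from their tensor product, in any order.

Suppose that $j\ge2$. Let $w$ be the sign change at $\rho_1$ and $\rho_2$, and let $D_{12}$ and
$D''$ be the simple modules induced from $\rho_1\otimes\rho_2$ and from the remaining blocks of
$D$. The Harish-Chandra restriction of $\tX$ to $\tL\cap{}^w\tL$ has the $w$-stable direct summand
$D_{12}\otimes D''\otimes X'$. So $w$ contributes to \eqref{eq:mackey}, which is a contradiction.

Hence $D=\rho_1$, and (a) holds. If (b) failed, the sign change at $\rho_1$ would normalize $\tL$
and fix $\tX$, which is again impossible by \eqref{eq:mackey}. Finally, a non-trivial element of
$A$ would have order two and would change the central character of $\rho_1$. Thus $A=1$, and
Theorem~\ref{thm:classical} is proved.

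\begin{corollary}\label{cor:abelianclass}
If $G$ is a classical group not of type $D_n$ or ${}^2\!D_n$, then $C$ is cyclic.
\end{corollary}
\begin{proof}
The group $\tOm$ is a product of symmetric and hyperoctahedral groups, so it is generated by
reflections. Hence $C\cong\Omega/\Delta$ is a quotient of $\Omega/\tOm$.
\end{proof}

\section{The Exceptional Groups}\label{sec:exc}
Let $G$ be of exceptional type, and let $\bG\le\tilde\bG$ be a regular embedding. To determine the
stabilizer of $\tX_0$ we work with class functions. The references for this section are \cite{CE}
and \cite{GM}.

We write $\bL$ for $\tilde\bL_0$, which we may assume to be a proper Levi subgroup. It has a
connected centre and no component of type $E_8$. So the Mackey formula for Lusztig induction holds
in $\bL$, by \cite{BM} and \cite{Tay}. For a class function $f$, we write $f^\circ$ for its product
with the characteristic function of the $\ell$-regular elements. The map $f\mapsto f^\circ$
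commutes with Lusztig induction.

\subsection{A Basis for the Lusztig Series}
Let $z\in L^*$ be semisimple. Its centralizer is connected. Write $C_{\bL^*}(z)=\bK^*\bA$, where
$\bK^*$ is the product of the simple components not of type $A$, and $\bA$ is the product of the
other components and the connected centre. By the list of subsystems of the root system of $\bL^*$,
the group $\bK^*$ is trivial or simple.

Let $\bT$ be an $F$-stable maximal torus of $\bA$. Then $C_{\bL^*}(\bT)$ is an $F$-stable Levi
subgroup in the wider sense, i.e., it need not lie in an $F$-stable parabolic subgroup. Its root
system contains that of $\bK^*$ and has the same rank. The systems $B_2$, $B_3$, $C_3$,
$D_4,\ldots,D_7$, $E_6$ and $E_7$ have no proper irreducible closed subsystems of full rank other
than ones of type $A$. So $C_{\bL^*}(\bT)=\bK^*\bT$. Let $\bM_{\bT}\le\bL$ be dual to this group.
Since $z$ is central in $\bK^*\bT$, it defines a linear character $\hat z$ of $M_{\bT}$.

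\begin{lemma}\label{la:basis}
Let $\bT$ run through representatives of the $\bA^F$-classes of $F$-stable maximal tori of $\bA$,
and let $\psi$ run through the unipotent characters of $M_{\bT}$. Then the Lusztig induced functions
$R_{\bM_{\bT}}^{\bL}(\hat z\psi)$ are a basis of the space spanned by the Lusztig series
$\Ecal(L,z)$.
\end{lemma}
\begin{proof}
These functions lie in that space, because Lusztig induction preserves series. Their number is the
number of unipotent characters of $C_{\bL^*}(z)^F$, which is $|\Ecal(L,z)|$ by the Jordan
decomposition of characters.

Compute the scalar product of the functions for $(\bT,\psi)$ and $(\bT',\psi')$ by the Mackey
formula. Different Lusztig series are orthogonal, so only those double cosets contribute whose duals
meet $C_{\bL^*}(z)$. As $\bK^*$ is normal in this centralizer, they are represented by elements of
$\bA^F$ which conjugate $\bT'$ to $\bT$. These elements centralize $\bK^*$. Thus the scalar product
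is $|N_{\bA}(\bT)^F:\bT^F|$ if $(\bT,\psi)=(\bT',\psi')$, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
The stabilizer of $\tX_0$ is contained in $W(s)$. Conversely let $w\in W(s)$, and let $\phi$ be the
Brauer character of $\tX_0$, extended by zero. It is a linear combination of functions $\chi^\circ$
with $\chi\in\Ecal(L,st)$, where $t$ runs through the $\ell$-elements centralizing $s$. We apply
Lemma~\ref{la:basis} to $z=st$. Both $s$ and $t$ are powers of $z$, so they are central in
$\bK^*\bT$, and
\[
R_{\bM_{\bT}}^{\bL}(\hat s\hat t\psi)^\circ=R_{\bM_{\bT}}^{\bL}(\hat s\psi)^\circ .
\]
Hence $\phi=f^\circ$ for some $f$ in the span of $\Ecal(L,s)$.

Call a class function on $L$ \emph{induced} if it is a linear combination of functions which are
Harish-Chandra induced from proper Levi subgroups. We claim that $b-{}^wb$ is induced for every basis
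element $b=R_{\bM_{\bT}}^{\bL}(\hat s\psi)$ of Lemma~\ref{la:basis} with $z=s$.

If $\bT$ has larger split rank than the centre of $\bA$, then $\bM_{\bT}$ lies in a proper split Levi
subgroup of $\bL$. In this case $b$ and ${}^wb$ are both induced. So let $\bT$ be elliptic, i.e., let
these split ranks be equal.

The group $C_{\bL^*}(s)$ is a split Levi subgroup of $C_{\tilde\bG^*}(s)$, and $w$ is represented by a
rational element of the latter which normalizes it. Each $F$-simple factor of $C_{\tilde\bG^*}(s)$
contributes at most one $F$-simple factor to $C_{\bL^*}(s)$ that is not of linear type. Therefore $w$
normalizes each unitary factor of $\bA$, and it fixes all classes of tori in such a factor. The factors
of linear type have just one class of elliptic tori. So we may choose the representative of $w$ to
normalize $\bT$, and then
\[
b-{}^wb=R_{\bM_{\bT}}^{\bL}\bigl(\hat s\,(\psi-{}^w\psi)\bigr).
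\]
Here $w$ acts on the unipotent characters of $M_{\bT}$ through a graph automorphism. By Lusztig's
results (see \cite[Theorem~4.5.11]{GM}), it fixes $\psi$ unless $\bK^*$ is split of type $D_m$ and
$\psi$ is labelled by a degenerate symbol, or by the image of one under triality. Such a $\psi$ is the
almost character of an irreducible character of the Weyl group. Graph automorphisms fix the elliptic
classes of a Weyl group by \cite[Theorem~3.2.7]{GP}. So $\psi-{}^w\psi$ is a linear combination of
Deligne--Lusztig characters of non-elliptic tori. This proves the claim.

Thus $\phi-{}^w\phi=(f-{}^wf)^\circ$ is induced. On the other hand $\tX_0$ is cuspidal, so
$\phi-{}^w\phi$ is orthogonal to all induced functions. Hence it is zero, and $w$ fixes $\tX_0$.

The description of $\Omega$ is Proposition~\ref{prop:stab}. A character $\lambda$ occurring there is
trivial on $Z(\tG)$. So $\Omega/W(s)$ is isomorphic to a section of the character group of
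$\tG/GZ(\tG)$, whose order divides $3$ for $E_6$ and ${}^2\!E_6$, divides $2$ for $E_7$, and is $1$
otherwise.
\end{proof}

\subsection{Minimal Block Stabilizers and Automorphisms}
We can now prove the remaining part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first show that $C$ is abelian. By Corollary~\ref{cor:abelianclass} we may assume that $G$ is of
exceptional type. Let $\Delta(s)$ be the subgroup generated by the reflections in $W(s)$. Then $C$ is a
quotient of $\Omega/\Delta(s)$.

By Howlett's tables \cite{How}, the group $W(s)/\Delta(s)$ is an elementary abelian $2$-group. Only the
components of type $D$ or $E$ of $C_{\tilde\bG^*}(s)$ contribute to it, each by a factor of order at
most two. If $\Omega=W(s)$ we are done. Otherwise $\bG$ has type $E_6$ or $E_7$ by
Theorem~\ref{thm:exceptional}, and there is at most one such component. Then $\Omega/\Delta(s)$ has a
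normal subgroup of order at most two with cyclic quotient, and so it is abelian.

As $C$ is abelian, $C_M$ does not depend on the choice of $M$ in its orbit, and $\zeta$ has degree one.
By part (i), the module $V$ is induced from a module of $L\ge L_0$ with support $(L_0,X_0)$ if and only
if $W(V)\le\Omega_L$. This means that $\fa_L$ lies in the fixed space of $W(V)$. Every pair $(L,X)$ with
$V\cong R_L^GX$ is conjugate to one with this support.

Hence the centralizer $L$ of the fixed space is the unique minimal choice, and it is proper if and only
if that space is non-zero. Since $W(V)$ is normal in $\Omega$, the group $\Omega$ normalizes $L$. So if
$R_L^GX\cong R_L^GX'$ for two modules in the series, then $X$ and $X'$ are conjugate under $\Omega$, by
\eqref{eq:mackey} and (M2).
\end{proof}

For the application to Aschbacher's collection $C_2$ one has to consider the normalizer of $G$ as well.
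Let $\Gamma$ be a finite group containing $G$ as a normal subgroup, and suppose that $V$ extends to a
projective representation of $\Gamma$.

\begin{corollary}\label{cor:aut}
Let $G$ and $(L,X)$ be as in Theorem~\ref{thm:main}{\rm(ii)}. Then $\Gamma$ acts imprimitively on $V$ if
and only if the stabilizer $N$ of $(\bL,X)$ in $\Gamma$ normalizes a proper parabolic subgroup of $G$
containing $L$.
\end{corollary}
\begin{proof}
By the uniqueness of $(L,X)$ we have $\Gamma=GN$, and $G\cap N=L$ because $R_L^GX$ is simple.

Suppose that $N$ normalizes a proper parabolic subgroup $P$ with Levi complement $L_P\ge L$. Then $V$ is
induced from the $N$-stable $kP$-module $R_L^{L_P}X$. It contains exactly one submodule isomorphic to this
one. The $G$-translates of that submodule are therefore permuted by $\Gamma$.

Conversely, let $\Gamma_1$ be the stabilizer of a block in a system of imprimitivity for $\Gamma$. Then
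$\Gamma=G\Gamma_1$, and $H=G\cap\Gamma_1$ lies in a maximal parabolic subgroup. The unipotent radical of
the latter acts trivially on the block, so $O_p(H)\ne1$. By the Borel--Tits theorem, $\Gamma_1$ normalizes a
proper parabolic subgroup $P\ge H$. The $P$-span $X_P$ of the block is stable under $\Gamma_1$ and induces
to $V$.

The proof of Theorem~\ref{thm:main} applies equally to $L_P$. It shows that $X_P\cong R_L^{L_P}X$ after
conjugating $(L,X)$, and that the pairs with this property are conjugate under $P$. By the Frattini argument
$\Gamma_1\le PN_1$, where $N_1$ is the normalizer of $P$ in $N$. Thus $\Gamma=GN_1$, and $N=LN_1$ normalizes
$P$.
\end{proof}

\end{document}
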